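\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ra}{\rightarrowtail}
\newcommand{\tw}{\twoheadrightarrow}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\Cocone}{\operatorname{Cocone}}
\newcommand{\silt}{\operatorname{\mathsf{silt}}}
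\newcommand{\thick}{\operatorname{\mathsf{thick}}}

\title{A short proof of silting interval reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pan and Zhu identified every interval of silting subcategories of an extriangulated category with the poset of silting subcategories of an extension closed subcategory. Their argument uses intervals of cotorsion pairs and the Adachi--Tsukamoto bijection. We give a short direct proof which uses neither.

The proof applies to any subcategory which contains a silting subcategory and is closed under extensions, direct summands, and either cones or cocones. It therefore also describes the silting subcategories containing a given partial silting subcategory, with no approximation hypothesis.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Silting theory goes back to Keller and Vossieck \cite{KV}. Aihara and Iyama \cite{AI} equipped the silting subcategories of a triangulated category with a partial order, and Adachi and Tsukamoto \cite{AT22} carried both the notion and the order over to the extriangulated categories of Nakaoka and Palu \cite{NP}. A reduction theorem identifies a part of this poset with the whole silting poset of a smaller category. In classical silting reduction (\cite{AI}, \cite{IY}, \cite{LZZZ}, \cite{Bo}) that part consists of the silting subcategories containing a fixed subcategory. In the silting interval reduction of Pan and Zhu \cite[Theorem 3.4]{PZ} it is an arbitrary interval.

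The only proof of interval reduction that we know in this generality is the original one. It replaces silting subcategories by bounded hereditary cotorsion pairs, using the main theorem of \cite{AT22}. It then constructs bijections between intervals of cotorsion pairs, checks that they respect heredity and boundedness, and translates back. The resulting map, however, is just $\T\mapsto\T$. So it is enough to show that the two conditions in the definition of silting, self-orthogonality and generation, mean the same in the subcategory as in the ambient category. We do this directly. Our inputs are the axioms, the pullback lemma \cite[Proposition 3.15]{NP}, and the definition and long exact sequences of higher extensions \cite{GNP}. No result of silting theory is assumed.

We now describe the sections and their results. Section \ref{sec2} fixes notation and records five elementary rules for conflations. Section \ref{sec3} proves the following statement, in which $\silt\C$ is the poset of silting subcategories of an extriangulated category $\C$.

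\begin{thm}[Theorem \ref{thm:general}]\label{intro:general}
Suppose that a subcategory $\D$ of $\C$ contains a silting subcategory of $\C$ and is closed under extensions, direct summands, and either cones or cocones. Then $\silt\D=\{\T\in\silt\C\mid\T\subseteq\D\}$ as posets.
\end{thm}

Applying it once or twice gives the theorem of Pan and Zhu, with no additional hypothesis on $\C$.

\begin{thm}[Theorem \ref{thm:interval}]
For $\M\leq\N$ in $\silt\C$, the following are equalities of posets:
\begin{gather*}
\silt(-\infty,\N]=\silt(\N^{\bot}),\qquad \silt[\M,+\infty)=\silt({}^{\bot}\M),\\
\silt[\M,\N]=\silt({}^{\bot}\M\cap\N^{\bot}).
\end{gather*}
\end{thm}

Our tools have known sources. The rules for conflations are taken from \cite[Lemma 2.5]{AT22}. Proposition \ref{prop:thick} is an Auslander--Buchweitz argument (\cite{AB}, \cite{MDZ}), and is a weak form, valid up to direct summands, of the description of $\thick\T$ in \cite[Section 4]{AT22}. Lemma \ref{lem:ext} adapts the usual effacement argument for exact categories (cf.\ \cite[Theorem 12.1]{Ke}); a version assuming enough projectives is \cite[Lemma 2.4]{AT23}. The saving comes from the observation that the weak form suffices, because the complement of a direct summand can be moved into $\D$ (Proposition \ref{prop:gen}). In particular, we never have to show that the objects with a finite $\T$-resolution are closed under direct summands, or that they exhaust $\T^{\bot}$.

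Section \ref{sec4} applies Theorem \ref{intro:general} to classical silting reduction.

\section{Preliminaries}\label{sec2}

We fix a commutative ring $k$ and an essentially small $k$-linear extriangulated category $(\C,\E,\mathfrak{s})$; see \cite[Definition 2.12]{NP}. By a subcategory we mean a full one closed under isomorphisms. Conflations are written $A\ra B\tw C$, and the element of $\E(C,A)$ realized by a conflation is called its \emph{class}. Direct sums of conflations are conflations. We use the following two facts and their duals.

\begin{itemize}
\item[(ET4)] Given $A\ra B\stackrel{p}{\tw}D$ of class $\delta$ and $B\ra C\tw F$ of class $\varepsilon$, there are conflations $A\ra C\tw E$ of class $\delta'$ and $D\stackrel{d}{\ra}E\tw F$ of class $p_*\varepsilon$, with $d^*\delta'=\delta$.
\item[(PB)] \cite[Proposition 3.15]{NP} Given $A_1\ra B_1\tw C$ and $A_2\ra B_2\tw C$, there are conflations $A_1\ra E\tw B_2$ and $A_2\ra E\tw B_1$ with the same middle term.
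\end{itemize}

For subcategories $\X$ and $\Y$, we write $\X*\Y$, $\Cone(\X,\Y)$ and $\Cocone(\X,\Y)$ for the subcategories of objects $M$ occurring in a conflation
\[X\ra M\tw Y,\qquad X\ra Y\tw M,\qquad M\ra X\tw Y\]
respectively, where $X\in\X$ and $Y\in\Y$. Thus $\X$ is \emph{closed under extensions}, \emph{cones} or \emph{cocones} when it contains $\X*\X$, $\Cone(\X,\X)$ or $\Cocone(\X,\X)$. It is \emph{thick} when it has all three properties and is closed under direct summands. The thick closure of $\X$ is denoted by $\thick\X$.

For an additive subcategory $\T$, put $\T^{\wedge}_0=\T^{\vee}_0=\T$ and
\[\T^{\wedge}_n=\Cone(\T^{\wedge}_{n-1},\T),\qquad \T^{\vee}_n=\Cocone(\T,\T^{\vee}_{n-1}).\]
Both sequences increase because $0\in\T$. Their unions $\T^{\wedge}$ and $\T^{\vee}$ therefore satisfy
\begin{equation}\label{eq:fixed}
\T^{\wedge}=\Cone(\T^{\wedge},\T),\qquad \T^{\vee}=\Cocone(\T,\T^{\vee}).
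\end{equation}

We recall the higher extensions of \cite[Section 3]{GNP}. One sets $\E^1=\E$ and
\[\E^{n+1}(X,Y)=\int^{Z\in\C}\E(Z,Y)\otimes_k\E^n(X,Z).\]
This module is generated by symbols $\delta\cup\eta$, bilinear in $\delta\in\E(Z,Y)$ and $\eta\in\E^n(X,Z)$, subject to the relations $(f^*\delta)\cup\eta=\delta\cup(f_*\eta)$. Every element is a single symbol, since symbols with middle objects $Z_1$ and $Z_2$ add up to one with middle object $Z_1\oplus Z_2$. The construction is compatible with passing to $\C^{\rm op}$. By \cite[Theorem 3.5]{GNP}, a conflation $A\ra B\tw C$ of class $\delta$ induces a long exact sequence
\[\cdots\to\E^n(X,A)\to\E^n(X,B)\to\E^n(X,C)\xrightarrow{\ \delta\cup-\ }\E^{n+1}(X,A)\to\cdots\]
for every $X$, and dually in the first variable. Put
\[\X^{\bot}=\{M\mid\E^{\geq1}(\X,M)=0\},\qquad {}^{\bot}\X=\{M\mid\E^{\geq1}(M,\X)=0\}.\]
Both are closed under extensions and direct summands. By the long exact sequences, $\X^{\bot}$ is closed under cones and ${}^{\bot}\X$ under cocones.

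An extension closed additive subcategory $\D$ is extriangulated, its conflations being those of $\C$ with all three terms in $\D$ \cite[Remark 2.18]{NP}. We write $\E^n_{\D}$ and $\thick_{\D}$ for the notions formed in $\D$. Here $\E^1_{\D}$ is the restriction of $\E$, but this can fail in higher degrees.

\begin{lem}[{\cite[Lemma 2.5]{AT22}}]\label{lem:rules}
Any subcategories $\X,\Y,\Z$ satisfy:
\begin{enumerate}
\item $\Cone(\X,\Cone(\Y,\Z))\subseteq\Cone(\Y*\X,\Z)$;
\item $\X*\Cone(\Y,\Z)\subseteq\Cone(\Y,\X*\Z)$;
\item $\Cone(\Cocone(\X,\Y),\Z)\subseteq\Cone(\X,\Z*\Y)$;
\item $\Cocone(\Cone(\X,\Y),\Z)=\Cone(\X,\Cocone(\Y,\Z))$;
\item $\Cone(\X,\Y)*\Z\subseteq\Cone(\X,\Y*\Z)$, provided that $\E^2(\Z,\X)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $M$ belong to the left-hand side. The letters $X,Y,Z$ denote objects of $\X,\Y,\Z$.

(1) From $X\ra W\tw M$ and $Y\ra Z\tw W$, the dual of (ET4) gives $E\ra Z\tw M$ and $Y\ra E\tw X$.

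(2) From $X\ra M\tw W$ and $Y\ra Z\tw W$, (PB) gives $Y\ra E\tw M$ and $X\ra E\tw Z$.

(3) From $W\ra Z\tw M$ and $W\ra X\tw Y$, the dual of (PB) gives $X\ra E\tw M$ and $Z\ra E\tw Y$.

(4) From $M\ra W\tw Z$ and $X\ra Y\tw W$, the dual of (ET4) gives $X\ra E\tw M$ and $E\ra Y\tw Z$. The reverse inclusion is dual.

(5) Take $W\ra M\tw Z$ of class $\delta$ and $X\ra Y\stackrel{p}{\tw}W$. As $\E^2(Z,X)=0$, we have $\delta=p_*\varepsilon$, where $\varepsilon$ is the class of some $Y\ra E\tw Z$. Now (ET4) gives $X\ra E\tw M'$ and a conflation $W\ra M'\tw Z$ of class $\delta$. Hence $M'\cong M$.
\end{proof}

\begin{defn}[{\cite{AT22}}]
A \emph{presilting} subcategory is an additive subcategory $\T$, closed under direct summands, with $\E^{\geq1}(\T,\T)=0$. It is \emph{silting} if also $\thick\T=\C$. On the set $\silt\C$ of silting subcategories, $\M\leq\N$ means $\E^{\geq1}(\N,\M)=0$.
\end{defn}

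This relation is a partial order \cite[Proposition 5.12]{AT22}, although the proofs below do not use that fact. We denote by $\silt(-\infty,\N]$, $\silt[\M,+\infty)$ and $\silt[\M,\N]$ the sets of $\T\in\silt\C$ with $\T\leq\N$, with $\M\leq\T$, and with both.

\section{Silting interval reduction}\label{sec3}

We first treat generation, and then self-orthogonality.

\begin{lem}\label{lem:horseshoe}
Let $\X$ and $\Y$ be closed under extensions, with $\E^2(\X,\Y)=0$. Then $\Q=\Cone(\Y,\X)$ contains both $\Q*\Q$ and $\Cone(\Cocone(\Y,\X),\Q)$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:rules}(2) and (3), both are contained in $\Cone(\Y,\Q*\X)$. We have $\Q*\X\subseteq\Q$ by Lemma \ref{lem:rules}(5), and $\Cone(\Y,\Q)\subseteq\Q$ by Lemma \ref{lem:rules}(1).
\end{proof}

\begin{prop}\label{prop:thick}
Let $\T$ be presilting and put $\G=\Cocone(\T^{\wedge},\T^{\vee})$. Then $\G$ contains $\T^{\vee}$ and is closed under extensions, and every object of $\thick\T$ is a direct summand of an object of $\G$.
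\end{prop}
\begin{proof}
Since $\T^{\bot}$ is closed under cones, it contains $\T^{\wedge}$. Thus ${}^{\bot}(\T^{\wedge})$ contains $\T$, and being closed under cocones it contains $\T^{\vee}$. That is, $\E^{\geq1}(\T^{\vee},\T^{\wedge})=0$.

The subcategory $\T$ is closed under extensions, as they split. By induction on $n$, Lemma \ref{lem:horseshoe} shows the same for $\T^{\wedge}_n=\Cone(\T^{\wedge}_{n-1},\T)$. So $\T^{\wedge}$, and dually $\T^{\vee}$, is closed under extensions. By \eqref{eq:fixed} and Lemma \ref{lem:rules}(4),
\[\G=\Cocone(\Cone(\T^{\wedge},\T),\T^{\vee})=\Cone(\T^{\wedge},\Cocone(\T,\T^{\vee}))=\Cone(\T^{\wedge},\T^{\vee}).\]
In particular $\T^{\vee}\subseteq\G$. Lemma \ref{lem:horseshoe}, with $\X=\T^{\vee}$ and $\Y=\T^{\wedge}$, now says that $\G$ is closed under extensions and cones. The two descriptions of $\G$ are dual to each other, so $\G$ is also closed under cocones.

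It remains to see that the direct summands of objects of $\G$ form a thick subcategory. For any objects $U$ and $V$, a conflation $X_1\ra X_2\tw X_3$ yields a conflation
\[X_1\oplus U\ra X_2\oplus U\oplus V\tw X_3\oplus V.\]
If $X_1\oplus U$ and $X_3\oplus V$ lie in $\G$, so does the middle term. If $X_1\oplus U$ and $X_2\oplus W$ lie in $\G$, take $V=X_1\oplus W$; then the first two terms lie in $\G$, hence so does the third. The case of cocones is dual.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\D$ be closed under extensions, cones and direct summands, and let $\T\subseteq\D$ be a silting subcategory of $\C$.
\begin{enumerate}
\item Every object of $\C$ admits an inflation into an object of $\D$.
\item $\thick_{\D}\T=\D$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\Sc=\thick_{\D}\T$. It is closed under cones in $\C$, because $\D$ is. Hence $\T^{\wedge}\subseteq\Sc\subseteq\D$.

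Let $X\in\C$. Proposition \ref{prop:thick} provides $X'$ with $X\oplus X'\in\G$, and so a conflation $X\oplus X'\ra A\tw B$ with $A\in\T^{\wedge}$ and $B\in\T^{\vee}$. Applying (ET4) to the split conflation $X\ra X\oplus X'\tw X'$ and this one, we get
\[X\ra A\tw E\qquad\text{and}\qquad X'\ra E\tw B.\]
The first of these proves (1).

Now let $X\in\D$. We replace the complement $X'$ by $E$. The first conflation shows that $E\in\D$. The second gives $X\oplus X'\ra X\oplus E\tw B$, whose end terms lie in $\G$. Therefore $Y_0=X\oplus E$ lies in $\D\cap\G$. By the definitions of $\G$ and $\T^{\vee}$, there are conflations
\[Y_i\ra A_i\tw Y_{i+1}\qquad(0\leq i<m)\]
with all $A_i\in\T^{\wedge}$ and $Y_m\in\T$. Going up from $Y_0$, every $Y_i$ lies in $\D$, since $\D$ is closed under cones. So these are conflations of $\D$. Going down from $Y_m$, every $Y_i$ lies in $\Sc$, since $\Sc$ is closed under cocones in $\D$. Hence the direct summand $X$ of $Y_0$ lies in $\Sc$.
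\end{proof}

\begin{lem}\label{lem:ext}
Let $\D$ be an additive subcategory closed under extensions and cones, such that every object of $\C$ admits an inflation into an object of $\D$. Then $\E^n_{\D}(X,Y)\cong\E^n(X,Y)$ for all $X,Y\in\D$ and $n\geq1$.
\end{lem}
\begin{proof}
Define natural maps $\varphi_n\colon\E^n_{\D}(X,Y)\to\E^n(X,Y)$ by $\varphi_1={\rm id}$ and $\varphi_{n+1}(\delta\cup\eta)=\delta\cup\varphi_n(\eta)$. Assume that $\varphi_n$ is bijective for all pairs of objects of $\D$. Consider a symbol $\delta\cup\eta$, where $\delta$ is the class of $Y\ra W\stackrel{g}{\tw}Z$.

Suppose first that the symbol is in $\E^{n+1}(X,Y)$. Choose an inflation $W\ra D$ with $D\in\D$. By (ET4) we have $\delta=d^*\delta'$, where $\delta'$ is the class of a conflation $Y\ra D\tw Z'$ and $d\colon Z\to Z'$. Since $Z'\in\D$, the element $\delta\cup\eta=\delta'\cup d_*\eta$ is the image of $\delta'\cup\varphi_n^{-1}(d_*\eta)$. So $\varphi_{n+1}$ is surjective.

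Suppose next that the symbol is in $\E^{n+1}_{\D}(X,Y)$, so that $W,Z\in\D$, and that $\delta\cup\varphi_n(\eta)=0$. By the long exact sequence in $\C$, we have $\varphi_n(\eta)=g_*\theta$ for some $\theta\in\E^n(X,W)$. Then $\eta=g_*\varphi_n^{-1}(\theta)$, and $\delta\cup\eta=0$ by the long exact sequence in $\D$. So $\varphi_{n+1}$ is injective.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that a subcategory $\D$ contains a silting subcategory $\N$ of $\C$ and is closed under extensions, direct summands, and either cones or cocones. Then $\silt\D=\{\T\in\silt\C\mid\T\subseteq\D\}$, and the orders on the two sides agree.
\end{thm}
\begin{proof}
By duality we may assume that $\D$ is closed under cones. Proposition \ref{prop:gen}(1), applied to $\N$, and Lemma \ref{lem:ext} give $\E^n_{\D}\cong\E^n$ on $\D$ for all $n\geq1$. Hence a subcategory $\T\subseteq\D$ is presilting in $\D$ exactly when it is presilting in $\C$, and the condition defining $\leq$ is the same in both categories.

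Let $\T\subseteq\D$ be presilting. If $\thick\T=\C$, then $\thick_{\D}\T=\D$ by Proposition \ref{prop:gen}(2). Conversely, suppose that $\thick_{\D}\T=\D$. As $\D\cap\thick\T$ is thick in $\D$, it equals $\D$. Thus $\thick\T$ contains $\N$, and so equals $\C$.
\end{proof}

\begin{cor}\label{cor:perp}
Let $\R$ and $\Sc$ be subcategories such that $\Z={}^{\bot}\R\cap\Sc^{\bot}$ contains a silting subcategory of $\C$. Then $\silt\Z=\{\T\in\silt\C\mid\T\subseteq\Z\}$ as posets.
\end{cor}
\begin{proof}
Theorem \ref{thm:general} applies to $\Sc^{\bot}\subseteq\C$, which is closed under cones. In particular, the given silting subcategory is silting in $\Sc^{\bot}$. Inside the extriangulated category $\Sc^{\bot}$, the subcategory $\Z$ is closed under extensions, direct summands and cocones. So the theorem applies again, to $\Z\subseteq\Sc^{\bot}$.
\end{proof}

\begin{thm}[{\cite[Theorem 3.4]{PZ}}]\label{thm:interval}
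For $\M\leq\N$ in $\silt\C$, the following are equalities of posets:
\begin{align*}
\silt(-\infty,\N]&=\{\T\in\silt\C\mid\T\subseteq\N^{\bot}\}=\silt(\N^{\bot}),\\
\silt[\M,+\infty)&=\{\T\in\silt\C\mid\T\subseteq{}^{\bot}\M\}=\silt({}^{\bot}\M),\\
\silt[\M,\N]&=\{\T\in\silt\C\mid\T\subseteq{}^{\bot}\M\cap\N^{\bot}\}=\silt({}^{\bot}\M\cap\N^{\bot}).
\end{align*}
\end{thm}
\begin{proof}
In each line, the first equality is the definition of $\leq$. The second is Corollary \ref{cor:perp} for $(\R,\Sc)=(0,\N)$, $(\M,0)$ and $(\M,\N)$ respectively. It applies because $\M\subseteq{}^{\bot}\M\cap\N^{\bot}$.
\end{proof}

\section{Relation with silting reduction}\label{sec4}

A subcategory is \emph{partial silting} if it is presilting and contained in a silting subcategory \cite{AT23}. Corollary \ref{cor:perp} covers this situation too.

\begin{cor}\label{cor:partial}
If $\U$ is partial silting, then $\{\T\in\silt\C\mid\U\subseteq\T\}=\silt({}^{\bot}\U\cap\U^{\bot})$ as posets.
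\end{cor}
\begin{proof}
We first recover the known equality ${}^{\bot}\T\cap\T^{\bot}=\T$ for $\T\in\silt\C$. By Corollary \ref{cor:perp}, $\T$ is silting in $\Z={}^{\bot}\T\cap\T^{\bot}$. A conflation of $\Z$ splits as soon as one of its end terms lies in $\T$, so $\T$ is thick in $\Z$. Hence $\Z=\T$.

It follows that a silting subcategory $\T$ contains $\U$ if and only if $\U\subseteq{}^{\bot}\T\cap\T^{\bot}$, that is, if and only if $\T\subseteq{}^{\bot}\U\cap\U^{\bot}$. Such a $\T$ exists by hypothesis, so Corollary \ref{cor:perp} applies with $\R=\Sc=\U$.
\end{proof}

\begin{rem}
In \cite[Section 3]{LZZZ} this correspondence is proved for Hom-finite Krull--Schmidt categories with enough projectives and injectives, assuming that $(\U^{\vee},\U^{\bot})$ and $({}^{\bot}\U,\U^{\wedge})$ are cotorsion pairs. B{\o}rve \cite{Bo} works under a generalization of that condition. Corollary \ref{cor:partial} assumes instead that $\U$ has a silting completion. Those papers also identify $({}^{\bot}\U\cap\U^{\bot})/[\U]$ with a localization of $\C$, which we do not claim under our hypothesis.
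\end{rem}

\begin{thebibliography}{99}

\bibitem{AT22} T. Adachi and M. Tsukamoto, \emph{Hereditary cotorsion pairs and silting subcategories in extriangulated categories}, J. Algebra 594 (2022), 109--137; arXiv:2108.07773.

\bibitem{AT23} T. Adachi and M. Tsukamoto, \emph{An assortment of properties of silting subcategories of extriangulated categories}, arXiv:2303.08125.

\bibitem{AI} T. Aihara and O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) 85 (2012), 633--668.

\bibitem{AB} M. Auslander and R.-O. Buchweitz, \emph{The homological theory of maximal Cohen--Macaulay approximations}, M\'em. Soc. Math. France 38 (1989), 5--37.

\bibitem{Bo} E. D. B{\o}rve, \emph{Silting reduction and picture categories of 0-Auslander extriangulated categories}, arXiv:2405.00593.

\bibitem{GNP} M. Gorsky, H. Nakaoka and Y. Palu, \emph{Positive and negative extensions in extriangulated categories}, arXiv:2103.12482.

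\bibitem{IY} O. Iyama and D. Yang, \emph{Silting reduction and Calabi--Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018), 7861--7898.

\bibitem{Ke} B. Keller, \emph{Derived categories and their uses}, Handbook of Algebra, Vol. 1, North-Holland, 1996, 671--701.

\bibitem{KV} B. Keller and D. Vossieck, \emph{Aisles in derived categories}, Bull. Soc. Math. Belg. S\'er. A 40 (1988), 239--253.

\bibitem{LZZZ} Y. Liu, P. Zhou, Y. Zhou and B. Zhu, \emph{Silting reduction in extriangulated categories}, arXiv:2108.07964.

\bibitem{MDZ} Y. Ma, N. Ding and Y. Zhang, \emph{Auslander--Buchweitz approximation theory for extriangulated categories}, arXiv:2006.05112.

\bibitem{NP} H. Nakaoka and Y. Palu, \emph{Extriangulated categories, Hovey twin cotorsion pairs and model structures}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 60 (2019), 117--193.

\bibitem{PZ} J. Pan and B. Zhu, \emph{Silting interval reduction and 0-Auslander extriangulated categories}, arXiv:2401.13513.

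\end{thebibliography}

\end{document}
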